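\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title[Harmonic maps of small mean oscillation]{Regularity for harmonic maps of small mean oscillation into pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20; 53C50; 35J60; 35B65}
\keywords{Harmonic map; Regularity; BMO; Lorentzian manifold; Finsler metric}

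\begin{document}

\begin{abstract}
We prove that a weakly harmonic map from a ball in $\R^m$ $(m\ge2)$ into a compact subset of a pseudo-Riemannian manifold is smooth if its BMO seminorm is small, provided that some Finsler metric is nondecreasing along the geodesics of the target. This condition holds for Riemannian manifolds, for Lorentzian manifolds with a timelike Killing field, and for homogeneous spaces of any signature. The result weakens the smallness assumption and enlarges the class of targets in a theorem of Zhu, and it appears to be new even for closed Riemannian targets. We prove the same criterion for possibly unbounded maps into pseudospheres. Finally, we show that a condition on the target is needed: there is a weakly harmonic map from a disc into a globally hyperbolic surface which is discontinuous on a Cantor set.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Z}, Zhu carried the $\e$-regularity theory for harmonic maps into closed Riemannian manifolds (H\'elein \cite{H}, Bethuel \cite{Be}, Rivi\`ere \cite{Ri}, Rivi\`ere--Struwe \cite{RS}) over to two families of indefinite targets. The first consists of the standard stationary Lorentzian manifolds
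\begin{equation}\label{stat}
\big(\R\times M,\ -\beta(dt+\sigma)^2+g_M\big),
\end{equation}
where $\beta>0$ is a function and $\sigma$ is a 1-form on a closed Riemannian manifold $(M,g_M)$. The second consists of the pseudospheres
\[
\mathbb S^n_\nu=\{y\in\R^{n+1}\mid y^T\mathcal Ey=1\},\qquad \mathcal E=\operatorname{diag}(-I_\nu,I_{n+1-\nu}),
\]
which also account for the pseudohyperbolic spaces after a change of sign of the metric. Let $B\subset\R^m$ $(m\ge2)$ be the unit ball, and put
\[
\|f\|_{M^p_p(B)}=\sup_{B_R(x)\subset B}\Big(R^{p-m}\int_{B_R(x)}|f|^p\Big)^{1/p}.
\]

\begin{thm}[Zhu \cite{Z}, Theorems 1.3 and 1.6]
A weakly harmonic map $(t,u)\in W^{1,2}(B,\R\times M)$ is H\"older continuous if $\|\nabla t\|_{M^2_2(B)}+\|\nabla u\|_{M^2_2(B)}$ is sufficiently small. For $1<p<\frac m{m-1}$, a weakly harmonic map $u\in W^{1,2}(B,\mathbb S^n_\nu)$ is H\"older continuous if $\|\nabla u\|_{M^p_p(B)}$ is sufficiently small.
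\end{thm}

In the static case $\sigma=0$, Li--Liu \cite{LL} dropped the assumption on $\nabla t$. Ai--Zhu \cite{AZ} treated Dirac-harmonic maps from surfaces into the targets \eqref{stat}.

In this paper we ask which property of the target is responsible for such results, and whether any smallness of the gradient is needed. The weaker quantity that we use is
\[
[u]_{\BMO(B)}=\sup_{B_R(x)\subset B}\frac1{|B_R|}\int_{B_R(x)}|u-u_{B_R(x)}|,
\]
where $u_{B_R(x)}$ is the mean value. By Poincar\'e's inequality, it is at most $C\|\nabla u\|_{M^p_p(B)}$ for every $p\ge1$.

Let $(N,g)$ be a smooth pseudo-Riemannian manifold of dimension at least two. Fix a smooth embedding $N\subset\R^n$, not necessarily isometric, with nearest point projection $\Pi$. For a compact set $K\subset N$, let $W^{1,2}(B,K)$ be the set of $u\in W^{1,2}(B,\R^n)$ with values in $K$ a.e.

\begin{defi}
A map $u\in W^{1,2}(B,K)$ is weakly harmonic if $\int_Bg(\p_iu,\p_iu)$ is stationary under all variations $\Pi(u+t\varphi)$ with $\varphi\in W^{1,2}_0\cap L^\infty(B,\R^n)$.
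\end{defi}

Let $\Gamma^a=-\operatorname{Hess}_gy^a$, where $y^1,\dots,y^n$ are the coordinate functions restricted to $N$. Writing variation fields as combinations of the fields $\operatorname{grad}_gy^a$, one sees that $u$ is weakly harmonic if and only if
\begin{equation}\label{EL}
\tau(u):=\Delta u+\Gamma(u)(\p_iu,\p_iu)=0\quad\text{in }\mathcal D'(B).
\end{equation}

A Finsler metric is a function $F(y,v)$ on the tangent bundle which is positively 1-homogeneous in $v$, is smooth and positive for $v\ne0$, and has $(F^2)_{vv}$ positive definite for $v\neq0$. It need not be even in $v$.

\begin{defi}
A compact set $K\subset N$ is admissible if some neighborhood of $K$ carries a Finsler metric $F$ such that $F(\gamma,\dot\gamma)$ is nondecreasing along every affinely parametrized $g$-geodesic $\gamma$ in that neighborhood.
\end{defi}

Our main result is the following.

\begin{thm}\label{main}
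Let $m\ge2$ and let $K\subset N$ be admissible. There exists $\e_0>0$, depending only on $m$ and the target, such that every weakly harmonic map $u\in W^{1,2}(B,K)$ with
\[
[u]_{\BMO(B)}<\e_0
\]
is smooth in $B$.
\end{thm}

Thus $u$ is smooth near a point if and only if its BMO seminorm on some ball about that point is less than $\e_0$. We assume neither stationarity nor any bound on the scaled energies. The map $x/|x|$ shows that smallness cannot be omitted for $m\ge3$. For $m=2$ it is automatic on small discs.

\begin{thm}\label{two}
For $m=2$ and admissible $K$, every weakly harmonic map $u\in W^{1,2}(B,K)$ is smooth in $B$.
\end{thm}

\begin{pro}\label{ex}
Every compact subset of $N$ is admissible in each of the following cases:
\begin{enumerate}
\item[(i)] at each point, $g$ is positive definite on the (possibly trivial) space of vectors orthogonal to all Killing fields;
\item[(ii)] $g=-dt^2+a(t)^2g_M$, where $a>0$ and $g_M$ is Riemannian.
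\end{enumerate}
Case {\rm(i)} includes all Riemannian manifolds, all Lorentzian manifolds with a timelike Killing field, and all homogeneous pseudo-Riemannian manifolds.
\end{pro}

The closest earlier result is due to Appolloni--Sharp \cite{AS}, who proved Theorem \ref{main} for closed \emph{homogeneous Riemannian} targets by means of H\'elein's conservation laws. For general closed Riemannian targets, the results known to us require $\|\nabla u\|_{M^2_2}$ to be small \cite{Be,RS}. An extension to homogeneous pseudo-Riemannian targets was anticipated in \cite{Z}, and Proposition \ref{ex} supplies it for maps with relatively compact range. For the two families in Theorem 1.1, no restriction on the range is needed.

\begin{thm}\label{lor}
For $m\ge2$ and a smooth target \eqref{stat}, there exists $\e_0>0$ such that every weakly harmonic map $(t,u)\in W^{1,2}(B,\R\times M)$ with $[t]_{\BMO(B)}+[u]_{\BMO(B)}<\e_0$ is smooth. If $\sigma=0$, it suffices that $[u]_{\BMO(B)}<\e_0$.
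\end{thm}

Weakly harmonic maps into $\mathbb S^n_\nu$ satisfy the conservation laws
\begin{equation}\label{cons}
\dv\Theta^{ij}=0,\qquad \Theta^{ij}:=u^i\nabla u^j-u^j\nabla u^i
\end{equation}
(\cite{Z}, Proposition 1.1). Solutions of \eqref{cons} of lower integrability are called generalized harmonic maps.

\begin{thm}\label{sph}
For $m\ge2$ and $p>1$, there exists $\e_0=\e_0(m,n,p)>0$ such that every $u\in W^{1,p}(B,\mathbb S^n_\nu)$ satisfying $[u]_{\BMO(B)}<\e_0$ and \eqref{cons} is smooth.
\end{thm}

This contains Theorems 1.6--1.8 of \cite{Z}. For the round sphere, results of this kind are due to Moser \cite{Mo} and Strzelecki \cite{St}.

One might hope that Theorem \ref{two} holds for all targets, or at least for all globally hyperbolic ones. Both statements are false.

\begin{thm}\label{counter}
Let $m=2$.
\begin{enumerate}
\item[(i)] For every $\delta>0$, there is a nowhere continuous weakly harmonic map from $B$ into the torus $(\R/2\pi\mathbb Z)^2$ with the Lorentzian metric $2\,dx\,dy+\delta\sin x\,dy^2$.
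\item[(ii)] There are a smooth globally hyperbolic metric $g$ on $\R\times\mathbb S^1$ and a weakly harmonic map from $B$ into a compact subset of $(\R\times\mathbb S^1,g)$ whose set of discontinuities is a Cantor set. The metric equals $-dt^2+dx^2$ outside a compact set and can be taken arbitrarily $C^0$-close to it.
\end{enumerate}
In both cases, with the metric fixed, $\|\nabla u\|_{L^2(B)}$ can be made arbitrarily small.
\end{thm}

Adding dummy variables gives counterexamples with small $M^2_2$ norm for every $m$. We do not prove that admissibility is necessary for regularity. Our targets are smooth, whereas \cite{Z} allows $C^2$ coefficients in \eqref{stat}, and we do not consider the linear systems with prescribed potentials that are also studied there.

The proof of Theorem \ref{main} uses neither Coulomb gauges nor Hardy spaces. We construct a unit vector field $e$ along $u$ which turns at a rate close to a large multiple of the part of $du$ orthogonal to $e$. Then we test \eqref{EL} with $F_v(u,e)$. The convexity and the monotonicity of $F$ give the quadratic term a sign. To find $e$, we run the harmonic map heat flow from $u$, as Koch--Lamm \cite{KL} and Wang \cite{W} did for small BMO data, and solve a second parabolic equation backwards along it. This is related to Tao's caloric gauge \cite{T}, in which a frame is parallel transported backwards along the flow.

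Section 2 contains the proofs of Theorems \ref{main} and \ref{two}. Proposition \ref{ex} and Theorem \ref{lor} are proved in Section 3, Theorem \ref{sph} in Section 4, and Theorem \ref{counter} in Section 5.

\medskip\noindent{\bf Notation:} Dots and norms are Euclidean. Repeated spatial indices are summed, and $\nabla$, $\dv$, $\Delta$ act in $x$ only. $P_s=e^{s\Delta}$ is the heat semigroup. Functions on $\T=\R^m/4\mathbb Z^m$ are identified with periodic functions on $\R^m$. Constants $C$, including those implied by $O(\cdot)$, do not depend on the map.

\section{Proofs of Theorem \ref{main} and Theorem \ref{two}}

After shrinking $N$, we may assume that $F$ is defined on all of $TN$. Fix a compact neighborhood $K'$ of $K$ in $N$. All estimates below are over $K'$.

The covariant derivative of a tangent field $e$ along a map $y$ is $De=de+\Gamma(y)(e,dy)$. Consider the sphere bundle
\[
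\mathcal S=\{(y,e)\mid y\in N,\ e\in T_yN,\ |e|=1\}\subset\R^{2n}.
\]
Let $\pi_e=I-e\otimes e$, let $\kappa>0$ be a constant, and define the following 1-forms on $\mathcal S$:
\[
z=e\cdot dy,\qquad Y=\pi_e\,dy,\qquad \omega=\pi_eDe-\kappa Y,\qquad W=(Y,\omega).
\]
Both $Y$ and $\omega$ take values in $T_yN\cap e^\perp$, and
\begin{equation}\label{dyde}
dy=ze+Y,\qquad de=\omega+\kappa Y-\pi_e\Gamma(e,ze+Y).
\end{equation}
Hence every $\xi\in T\mathcal S$ can be written as $\xi=z(\xi)\mathcal G+\mathcal AW(\xi)$, with a vector $\mathcal G$ and a matrix $\mathcal A$ depending smoothly on $(y,e)$. For any 2-form $\Xi$ on $\mathcal S$, extended antisymmetrically to vectors of $\R^{2n}$, we have $\Xi(\mathcal G,\mathcal G)=0$. Therefore
\begin{equation}\label{twoform}
\Xi(\xi,\xi')=\Xi\big(\xi,\mathcal AW(\xi')\big)+z(\xi')\,\Xi\big(\mathcal AW(\xi),\mathcal G\big).
\end{equation}
Both terms contain a factor $W$. This is the cancellation on which the proof rests.

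Define $\alpha(y,e)\in T_yN$ by $\alpha\cdot b=F_v(y,e)b$ for $b\in T_yN$, and define a quadratic form on $T\mathcal S$ by
\[
\mathcal Q=d\alpha\cdot dy-\alpha\cdot\Gamma(dy,dy).
\]

\begin{lem}\label{sign}
If $\kappa$ is sufficiently large, then $\mathcal Q\ge|Y|^2-C|\omega|^2$.
\end{lem}

\begin{proof}
The form $\mathcal Q$ is the covariant derivative of the covector $F_v(y,e)$, evaluated on $dy$. Let $H_aF(y,v)$ be the derivative of $F$ when $v$ is parallel transported in the direction $a$. Put $A(a,b)=(H_aF)_v(y,e)b$, which is bilinear in $a,b$. The chain rule in a parallel frame and the identity $F_{vv}(e,\cdot)=0$ give
\[
\mathcal Q=A(dy,dy)+F_{vv}(\kappa Y+\omega,Y).
\]
Admissibility says that $\Psi(v):=H_vF(y,v)\ge0$. By Euler's identity,
\[
\Psi(e)=A(e,e),\qquad \Psi_v(e)b=A(b,e)+A(e,b).
\]
For large $C$ we have $\Psi(e)+\Psi_v(e)b+C|b|^2\ge0$ for all $b\in T_yN$. This follows from Taylor's formula if $|b|\le\frac12$, and is clear otherwise. Taking $b=Y/z$ when $z\neq0$, we get in all cases
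\[
A(dy,dy)=z^2\Psi(e)+z\Psi_v(e)Y+A(Y,Y)\ge-C|Y|^2,
\]
with $C$ independent of $\kappa$. Since $F_{vv}(Y,Y)\ge c|Y|^2$ for some $c>0$, the lemma follows.
\end{proof}

We fix such a $\kappa$. For a map $f(x,s)$ into $\mathcal S$ and a 1-form $\vartheta$ on $\mathcal S$, we write
\[
\vartheta_i=\vartheta(\p_if),\quad \vartheta_s=\vartheta(\p_sf),\quad |\vartheta|^2=\sum_i|\vartheta_i|^2,\quad \dv\vartheta=\p_i\vartheta_i,\quad \nabla\vartheta=(\p_j\vartheta_i).
\]
For a smooth map $v$ on $\T\times[0,1]$, we put $b_v(\cdot,s)=\int_0^sP_{s-r}|\nabla v(\cdot,r)|^2\,dr$.

\begin{lem}\label{ext}
Let $f_0=(y_0,e_0)\in\mathcal S$ with $y_0\in K$, and let $u:\T\to N$ be a smooth map with
\begin{equation}\label{small}
\sup\dist(u,K)+[u]_{\BMO(\R^m)}+\|u-y_0\|_{L^2(\T)}\le\e.
\end{equation}
If $\e>0$ is sufficiently small, there is a smooth map $f=(w,e):\T\times[0,1]\to\mathcal S$, with $w(\cdot,0)=u$ and $w\in K'$, such that
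\begin{gather}
Y_s=\dv Y+O(|\nabla f||W|),\qquad \omega_s=-\dv\omega+O(|\nabla f||W|),\label{fb}\\
\p_sf=L(f)\Delta f+O(|\nabla f|^2),\label{fs}\\
s|\nabla f|^2+b_f\le C\e^2,\qquad \sup_s\|f(\cdot,s)-f_0\|_{L^2(\T)}\le C\e.\label{bounds}
\end{gather}
Here $L$ is a fixed smooth matrix valued function on $\mathcal S$.
\end{lem}

\begin{proof}
We solve successively
\[
\p_sw=\tau(w),\quad w(\cdot,0)=u,\qquad\text{and}\qquad \omega_s=-\mathrm{pr}_f(\dv\omega),
\]
where $\mathrm{pr}_f$ is the orthogonal projection onto $T_wN\cap e^\perp$. The second equation is solved for $e$, backwards from $s=1$. There we let $e$ be the normalized orthogonal projection of $e_0$ onto $T_wN$.

Since $\mathrm{pr}_f\,\omega_i=\omega_i$, we have $\mathrm{pr}_f(\dv\omega)=\dv\omega-(\p_i\mathrm{pr}_f)\omega_i$. This gives the second relation in \eqref{fb}. By \eqref{dyde}, it also puts the equation for $e$ in the form
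\begin{equation}\label{eeq}
\p_se+\Delta e=G:=L_1(f)\Delta w+L_2(f)(\nabla f,\nabla f),
\end{equation}
with smooth coefficients. This gives \eqref{fs}. To obtain the first relation in \eqref{fb}, apply $\pi_e$ to
\[
\p_sw=D_i(z_ie+Y_i)=(\dv z)e+z_iD_ie+\dv Y+\Gamma(\p_iw,Y_i),
\]
and use $\pi_eD_ie=\omega_i+\kappa Y_i$ and $e\cdot\dv Y=-\p_ie\cdot Y_i$.

Each system is semilinear and parabolic in its own time direction, and is tangent to its constraint. As for the usual harmonic map heat flow, a smooth solution exists for a short time, and it continues while it stays over $K'$ with bounded gradient. It remains to prove a priori estimates.

\smallskip\noindent\emph{Step 1: estimates for $w$} (compare \cite{KL,W}). The John--Nirenberg inequality gives
\begin{equation}\label{JN}
s|\nabla P_su|^2+\big(P_s|u|^2-|P_su|^2\big)+\dist(P_su,K)^2\le C\e^2.
\end{equation}
The middle term equals $2\int_0^sP_{s-r}|\nabla P_ru|^2dr$. Let $v=w-P_su$, and let $X(T)$ be the supremum of $\sqrt s|\nabla w|+\sqrt{b_w}$ for $s\le T$. Duhamel's formula gives $|v|\le CX^2$. Applied on $[s/2,s]$, it then gives $\sqrt s|\nabla v|\le CX^2$. From
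\[
2|\nabla v|^2=2v\cdot\Gamma(\p_iw,\p_iw)-(\p_s-\Delta)|v|^2
\]
we get $b_v\le CX^4$. Hence both $X$ and $\dist(w,K)$ are at most $C\e+CX^2$.

Since $X$ is continuous and $X(0)=0$, the flow exists on $[0,1]$ and $X\le C\e$. In particular $|w(\cdot,1)-y_0|\le C\e$. So $e(\cdot,1)$ is well defined, and $|f-f_0|+|\nabla f|\le C\e$ at $s=1$.

Interior parabolic estimates on cylinders of size comparable to $\sqrt s$ give $s|\nabla^2w|\le C\e$. As $w$ is smooth up to $s=0$, there is $s_0\in(0,1]$, depending on $u$, such that
\[
\sqrt{s+s_0}\,|\nabla w|+(s+s_0)|\nabla^2w|\le C\e.
\]

\smallskip\noindent\emph{Step 2: the gradient of $e$.} Let $X'(T)$ be the supremum of $\sqrt{s+s_0}\,|\nabla e|$ for $T\le s\le1$. Then $|G|\le C(\e+X'^2)/(s+s_0)$. Since
\[
\int_s^1(r-s)^{-1/2}(r+s_0)^{-1}dr\le\pi(s+s_0)^{-1/2},
\]
Duhamel's formula for \eqref{eeq} gives $X'\le C\e+CX'^2$. By continuity $X'\le C\e$, and $e$ is smooth on $\T\times[0,1]$. Thus $s|\nabla f|^2\le C\e^2$.

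\smallskip\noindent\emph{Step 3: the remaining bounds.} Let $R^2\le\frac12$. Let $\chi\in C^\infty_0(B_{2R}(x))$ be a cut-off function equal to 1 on $B_R(x)$, with $|\nabla\chi|\le C/R$. We use the two equations, integrate by parts, and apply Young's inequality and $s|\nabla f|^2\le C\e^2$. This yields
\begin{align*}
\frac d{ds}\int\chi^2s|\nabla w|^2&\le-\int\chi^2s|\Delta w|^2+C\int\chi^2|\nabla w|^2+C\e^2R^{m-2},\\
\frac d{ds}\int\chi^2s|\nabla e|^2&\ge\int\chi^2|\nabla e|^2-C\int\chi^2s|G|^2-C\e^2R^{m-2}.
\end{align*}
Moreover $s|G|^2\le Cs|\Delta w|^2+C\e^2|\nabla f|^2$, and
\[
\int_0^{R^2}\!\!\int\chi^2|\nabla w|^2\le CR^mb_w(x,2R^2)\le C\e^2R^m.
\]
Integrating the two differential inequalities in turn over $[0,R^2]$, we obtain
\[
\int_0^{R^2}\!\!\int_{B_R(x)}|\nabla f|^2\le C\e^2R^m.
\]
With $R^2=s/2$ and the Gaussian decay of the heat kernel, this bounds the part $r\le s/2$ of $b_f$ by $C\e^2$. The gradient bound controls the part $r\ge s/2$. So $b_f\le C\e^2$. Integrating $b_f(\cdot,1)$ over $\T$ gives
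\begin{equation}\label{L2}
\int_0^1\!\!\int_\T|\nabla f|^2\le C\e^2.
\end{equation}

Finally, \eqref{fs} implies, for any smooth row vector $a(x,s)$, that
\begin{equation}\label{parts}
a\,\p_sf=\p_j\big(aL(f)\p_jf\big)+O\big(|\nabla a||\nabla f|+|a||\nabla f|^2\big).
\end{equation}
Taking $a=(f-f_0)^T$, we get $\frac d{ds}\int_\T|f-f_0|^2=O(\int_\T|\nabla f|^2)$. Together with \eqref{L2}, this completes \eqref{bounds}.
\end{proof}

The next inequality is the main step. The map $u$ in it need not be harmonic, and the constants do not depend on its energy.

\begin{pro}\label{key}
Let $\eta=\zeta^2$ with $\zeta\in C^\infty(\T)$. In the setting of Lemma \ref{ext}, if $\e$ is sufficiently small, then at $s=0$
\begin{equation}\label{keyineq}
\frac12\int_\T\eta|W|^2+\alpha(f_0)\cdot\int_\T\p_iu\,\p_i\eta\le-\int_\T\eta\,\alpha(f)\cdot\tau(u)+C\e^2.
\end{equation}
The constant $C$ and the threshold for $\e$ may depend on $\zeta$.
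\end{pro}

\begin{proof}
Double integrals are over $\T\times[0,1]$. Put
\[
Z=|\nabla W|+|\nabla f||W|,\qquad \mathcal Z=\iint\eta Z^2,\qquad \mathcal Y=\int_\T\eta|Y|^2\Big|_{s=0}.
\]
We have $|\nabla\eta|\le C\sqrt\eta$ and $|W|\le C|\nabla f|$, so $\iint|W|^2\le C\e^2$ by \eqref{L2}. Also $|W_s|\le CZ$ by \eqref{fb}.

\smallskip\noindent\emph{Step 1: two pointwise identities.} Let $\vartheta=Y$ with the upper signs, or $\vartheta=\omega$ with the lower signs. We claim that
\begin{equation}\label{point}
\tfrac12\p_s|\vartheta|^2\pm|\nabla\vartheta|^2=\dv J+O(|\nabla f||W|Z),\qquad |J|\le C|W|Z,
\end{equation}
for some smooth vector field $J$.

Since $\p_s\vartheta_i-\p_i\vartheta_s=d\vartheta(\p_sf,\p_if)$, we have
\[
\tfrac12\p_s|\vartheta|^2=\p_i(\vartheta_i\cdot\vartheta_s)-\vartheta_s\cdot\dv\vartheta+\vartheta_i\cdot d\vartheta(\p_sf,\p_if).
\]
The first term is an allowed divergence. By \eqref{fb}, the second is $\mp|\dv\vartheta|^2+O(|\nabla f||W|Z)$. By \eqref{twoform}, the third is $a\,\p_sf+O(|W||W_s||\nabla f|)$, where
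\[
a=\vartheta_i\cdot d\vartheta(\,\cdot\,,\mathcal AW_i),\qquad |a|\le C|W|^2,\qquad |\nabla a|\le C|W|Z.
\]
By \eqref{parts}, it has the form of the right side of \eqref{point}. To pass from $|\dv\vartheta|^2$ to $|\nabla\vartheta|^2$, use
\[
|\nabla\vartheta|^2=|\dv\vartheta|^2+\tfrac12\sum_{i,j}|\p_i\vartheta_j-\p_j\vartheta_i|^2+\p_i\big(\vartheta_j\cdot\p_j\vartheta_i-\vartheta_i\cdot\dv\vartheta\big).
\]
Here $\p_i\vartheta_j-\p_j\vartheta_i=d\vartheta(\p_if,\p_jf)=O(|\nabla f||W|)$, again by \eqref{twoform}. This proves \eqref{point}.

\smallskip\noindent\emph{Step 2: a weighted estimate.} We show that
\begin{equation}\label{carl}
\iint\eta|\nabla f|^2|W|^2\le C\e^2(\e^2+\mathcal Z).
\end{equation}
The device is that of Uchiyama's lemma on Carleson measures. By \eqref{bounds}, $0\le b_f\le C_1\e^2$. Put
\[
h=2b_f-\frac{b_f^2}{2C_1\e^2},\qquad \mu=(\p_s-\Delta)h=\Big(2-\frac{b_f}{C_1\e^2}\Big)|\nabla f|^2+\frac{|\nabla b_f|^2}{C_1\e^2}.
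\]
Then $h(\cdot,0)=0$, $0\le h\le C\e^2$, $|\nabla f|^2\le\mu$ and $|\nabla h|\le C\e\sqrt\mu$. Integration by parts gives
\[
\mathcal I:=\iint\eta\mu|W|^2=\int_\T\eta h|W|^2\Big|_{s=1}-\iint\eta h\,\p_s|W|^2+\iint\nabla h\cdot\nabla(\eta|W|^2).
\]
By \eqref{point}, $\p_s|W|^2=\dv J'+O(Z^2)$ with $|J'|\le C|W|Z$. Hence
\begin{align*}
\mathcal I&\le C\e^4+C\iint\Big(\e^2\eta Z^2+\e^2|\nabla\eta||W|Z+\eta|\nabla h||W|Z+|\nabla\eta||\nabla h||W|^2\Big)\\
&\le C\e^2(\e^2+\mathcal Z)+C\e\sqrt{\mathcal I}\,\big(\e+\sqrt{\mathcal Z}\big).
\end{align*}
All these quantities are finite because $f$ is smooth. So \eqref{carl} follows.

\smallskip\noindent\emph{Step 3: $\omega$ is small compared with $Y$.} Multiply \eqref{point} by $\eta$ and integrate. By \eqref{carl}, the right side contributes at most
\[
C\iint\big(|\nabla\eta||W|Z+\eta|\nabla f||W|Z\big)\le C\e\big(\sqrt{\mathcal Z}+\mathcal Z\big).
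\]
Since $|W|\le C\e$ at $s=1$, we obtain
\begin{align*}
\iint\eta|\nabla Y|^2&\le\tfrac12\mathcal Y+C\e\big(\sqrt{\mathcal Z}+\mathcal Z\big),\\
\frac12\int_\T\eta|\omega|^2\Big|_{s=0}+\iint\eta|\nabla\omega|^2&\le C\e^2+C\e\big(\sqrt{\mathcal Z}+\mathcal Z\big).
\end{align*}
Adding these to \eqref{carl} gives $\mathcal Z\le C(\mathcal Y+\e^2)$ for small $\e$. The second inequality then yields
\begin{equation}\label{om}
\int_\T\eta|\omega|^2\Big|_{s=0}\le C\big(\e^2+\e\sqrt{\mathcal Y}+\e\mathcal Y\big).
\end{equation}

\smallskip\noindent\emph{Step 4: the cut-off term.} Consider the 1-form $\lambda=(\alpha-\alpha(f_0))\cdot dy$ on $\mathcal S$. We have
\[
\frac d{ds}\int_\T\lambda_i\p_i\eta=-\int_\T\lambda(\p_sf)\Delta\eta+\int_\T d\lambda(\p_sf,\p_if)\,\p_i\eta.
\]
In the first integral, use \eqref{parts} with $a=(\Delta\eta)\lambda$. In the second, use \eqref{twoform} and then \eqref{parts} with $a=\p_i\eta\,d\lambda(\,\cdot\,,\mathcal AW_i)$. This gives
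\[
\Big|\frac d{ds}\int_\T\lambda_i\p_i\eta\Big|\le C\int_\T|\nabla f|\big(|f-f_0|+|\nabla f|+\sqrt\eta\,Z\big).
\]
At $s=1$, the integral $\int_\T\lambda_i\p_i\eta$ is $O(\e^2)$. By \eqref{bounds}, \eqref{L2} and the bound for $\mathcal Z$, at $s=0$ we have
\begin{equation}\label{flux}
\Big|\int_\T\lambda_i\p_i\eta\Big|\le C\big(\e^2+\e\sqrt{\mathcal Y}\big).
\end{equation}

To conclude, integrate by parts at $s=0$:
\[
-\int_\T\eta\,\alpha(f)\cdot\tau(u)=\int_\T\eta\sum_i\mathcal Q(\p_if)+\int_\T\lambda_i\p_i\eta+\alpha(f_0)\cdot\int_\T\p_iu\,\p_i\eta.
\]
By Lemma \ref{sign}, \eqref{om} and \eqref{flux}, the first two terms on the right add up to at least
\[
\int_\T\eta|W|^2-C\big(\e^2+\e\sqrt{\mathcal Y}+\e\mathcal Y\big).
\]
Since $\mathcal Y\le\int_\T\eta|W|^2$, this proves \eqref{keyineq}.
\end{proof}

We now apply this to weak solutions.

\begin{lem}\label{approx}
Let $u\in W^{1,2}(B_{2m},K)$ be weakly harmonic, and let $\e=[u]_{\BMO(B_{2m})}>0$. There is $y_0\in K$ with the following properties.
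\begin{enumerate}
\item[(a)] If $\zeta\in C_0^\infty(B)$ and $\e$ is small depending on $\zeta$, then $|\int u\,\Delta(\zeta^2)|\le C_\zeta\e^2$.
\item[(b)] If $\e$ is small, there is a map $\tilde u$ with
\[
\|\tilde u\|_{W^{1,2}(B_{1/2})}\le C\e,\qquad \|u-y_0-\tilde u\|_{L^1(B_{1/2})}\le C\e^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q=(-1,1)^m$. By the John--Nirenberg inequality, there is $y_0\in K$ with $\|u-y_0\|_{L^2(Q)}\le C\e$. Extend $u|_Q$ by even reflections to a map in $W^{1,2}(\T,K)$, still called $u$. A ball of radius $r\le1$ is folded, with bounded multiplicity, into a ball of radius $r$ centered in $\overline Q$. Larger balls are controlled by the $L^2$ bound. Hence $[u]_{\BMO(\R^m)}\le C\e$.

The estimate \eqref{JN} does not require smoothness. So the smooth maps $u_k=\Pi(P_{1/k}u)$ are well defined. They satisfy \eqref{small} with $C\e$ in place of $\e$, and they converge to $u$ in $W^{1,2}(\T)$.

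Fix a unit vector $e_0\in T_{y_0}N$. Apply Proposition \ref{key} to $u_k$ with $\eta=\zeta^2$, and let $f=(u_k,e)$ and $W$ denote the values at $s=0$. The smooth map $\varphi=\eta\,\alpha(f)$ is supported in $B$, where \eqref{EL} holds. It satisfies $|\varphi|\le C$ and, by \eqref{dyde}, $|\nabla\varphi|\le C(1+|\nabla u_k|+\eta|W|)$. Subtracting the equation for $u$, we get
\begin{align*}
\Big|\int\varphi\cdot\tau(u_k)\Big|&\le\|\nabla\varphi\|_{L^2}\|\nabla(u_k-u)\|_{L^2}\\
&\quad+C\|\Gamma(u_k)(\p_iu_k,\p_iu_k)-\Gamma(u)(\p_iu,\p_iu)\|_{L^1}\\
&\le\delta_k\big(1+\|\zeta W\|_{L^2}\big),
\end{align*}
where $\delta_k\to0$ depends on $u$ but not on $e_0$. Fix $k$ so large that $\delta_k+\delta_k^2+\|u_k-u\|_{W^{1,2}}\le\e^2$. Then \eqref{keyineq} gives
\begin{equation}\label{V}
\frac14\int\eta|W|^2+\alpha(y_0,e_0)\cdot V\le C\e^2,\qquad V:=-\int(u-y_0)\Delta\eta.
\end{equation}

Let $V^\top$ be the orthogonal projection of $V$ onto $T_{y_0}N$. If it is nonzero, take $e_0=V^\top/|V^\top|$. Then $\alpha(y_0,e_0)\cdot V=F(y_0,V^\top)$, so $|V^\top|\le C\e^2$. The normal component of $u-y_0$ is $O(|u-y_0|^2)$, so that of $V$ is $O(\e^2)$. This proves (a). It also shows, by \eqref{V}, that $\int\eta|W|^2\le C\e^2$ for every choice of $e_0$.

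For (b), fix $\zeta$ equal to 1 on $B_{1/2}$. Choose orthonormal vectors $e_0^1,e_0^2\in T_{y_0}N$, and let $e^j$ and $W^j=(Y^j,\omega^j)$ be the corresponding fields along $u_k$. Take $\chi\in C_0^\infty(\R^n,[0,1])$, supported in the ball of radius $\frac14$, with $\chi(0)=1$. Set
\[
\tilde u=\chi(e^1-e^1_0)\,\chi(e^2-e_0^2)\,(u_k-y_0).
\]
Where $|e^j-e^j_0|\le\frac14$ for both $j$, the vectors $e^1,e^2$ are uniformly independent. There we have $|\nabla u_k|\le C(|Y^1|+|Y^2|)$, and then $|\nabla e^j|\le C(|W^1|+|W^2|)$ by \eqref{dyde}. Hence $\|\tilde u\|_{W^{1,2}(B_{1/2})}\le C\e$. Finally, by \eqref{bounds},
\[
\|u_k-y_0-\tilde u\|_{L^1}\le C\sum_j\|e^j-e_0^j\|_{L^2}\|u_k-y_0\|_{L^2}\le C\e^2.\qedhere
\]
\end{proof}

\pf{Theorem \ref{main}}
We claim that there are $\theta\in(0,\frac14)$ and $\e_0>0$ such that
\begin{equation}\label{decay}
\frac1{|B_\theta|}\int_{B_\theta}|u-u_{B_\theta}|\le\frac12[u]_{\BMO(B_{2m})}
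\end{equation}
for every weakly harmonic $u\in W^{1,2}(B_{2m},K)$ with $[u]_{\BMO(B_{2m})}<\e_0$.

Consider any sequence $u_l$ of weakly harmonic maps with positive seminorms $\e_l\to0$, and let $y_l$ be given by Lemma \ref{approx}. By (b) and Rellich's theorem, a subsequence of $(u_l-y_l)/\e_l$ converges in $L^1(B_{1/2})$ to some $v$ with $\|v\|_{L^1}\le C$. By (a), $\int v\,\Delta(\zeta^2)=0$ for all $\zeta\in C_0^\infty(B_{1/2})$. Every test function $\psi$ is a difference of two such squares: write $\psi=\zeta^2(c+\psi)-c\zeta^2$, with $\zeta=1$ on the support of $\psi$ and $c>\sup|\psi|$. So $v$ is harmonic, and its mean oscillation on $B_\theta$ is at most $C_2\theta$, with $C_2$ independent of the sequence. Fix $\theta$ with $C_2\theta<\frac12$. Then \eqref{decay} cannot fail along the whole sequence, and the claim follows.

Now let $u$ be as in the theorem. Rescaling \eqref{decay} gives
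\[
[u]_{\BMO(B_{\theta R/(4m)}(x))}\le\tfrac12[u]_{\BMO(B_R(x))}\qquad\text{whenever }B_R(x)\subset B.
\]
By iteration and Campanato's theorem \cite{Gi}, $u$ is locally H\"older continuous. Continuous $W^{1,2}$ solutions of a system $\Delta u+\Gamma(u)(\p_iu,\p_iu)=0$ with smooth $\Gamma$ are smooth (see e.g.\ \cite{J}). This completes the proof.\eop

\pf{Theorem \ref{two}}
For $m=2$ we have $[u]_{\BMO(B_R(x))}\le C\|\nabla u\|_{L^2(B_R(x))}$, which tends to 0 with $R$. Rescale and apply Theorem \ref{main}.\eop

\section{Harmonic maps into stationary and homogeneous manifolds}

In this section we obtain Finsler metrics from first integrals of the geodesic flow.

\pf{Proposition \ref{ex}}
Let $K\subset N$ be compact. In case (i), consider the compact set of Euclidean unit vectors $v$ over $K$ with $g(v,v)\le0$. For each of them there is a Killing field $X$ with $g(X,v)\ne0$. By compactness, finitely many fields $X_1,\dots,X_l$ suffice. For large $c$, the quadratic form
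\[
F^2(v)=g(v,v)+c\sum_ag(X_a,v)^2
\]
is therefore positive definite over $K$, and hence near $K$. Each term is constant along geodesics. If $N$ is homogeneous, the Killing fields span every tangent space, so (i) applies. It clearly applies in the other two cases listed.

In case (ii), $a^4g_M(\dot\gamma,\dot\gamma)$ is constant along geodesics (see \cite{O}, Chapter 7). We take $F^2=-g+ca^4g_M$ with $c$ large.\eop

\pf{Theorem \ref{lor}}
The metric \eqref{stat} descends to the closed manifold $(\R/2\pi\mathbb Z)\times M$. There $\p_t$ is a timelike Killing field, so this manifold is admissible. The map $(e^{it},u)$ is weakly harmonic, because its variations lift to $\R\times M$. Its BMO seminorm is at most $2[t]_{\BMO(B)}+[u]_{\BMO(B)}$. By Theorem \ref{main} it is smooth, and then so is $\nabla t=-ie^{-it}\nabla e^{it}$.

If $\sigma=0$, varying $t$ gives $\dv(\beta(u)\nabla t)=0$. By the De Giorgi--Nash theorem, $t$ is continuous. So its BMO seminorm is small on small balls, and the first assertion applies there.\eop

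\section{Generalized harmonic maps into pseudospheres}

Here the range may be unbounded, and we use \eqref{cons} instead of Theorem \ref{main}. We need the following local form of the div-curl lemma \cite{CLMS} and the Hardy--BMO duality \cite{FS}. It follows from the global form by extending $b$, $\varphi$ and a potential of $X$ to $\R^m$.

\begin{lem}\label{dc}
Let $1<r<\infty$ and $\frac1r+\frac1{r'}=1$. Let $b\in\BMO(B_{2R})$ and $\varphi\in W^{1,r'}(B_R)$, and let $X\in L^r(B_R,\R^m)$ be divergence free. If $X$ or $\varphi$ is smooth with compact support in $B_R$, then
\[
\Big|\int_{B_R}b\,X\cdot\nabla\varphi\Big|\le C[b]_{\BMO(B_{2R})}\|X\|_{L^r(B_R)}\|\nabla\varphi\|_{L^{r'}(B_R)}.
\]
\end{lem}

\pf{Theorem \ref{sph}}
Fix $1<q<\min(p,2)$. By the John--Nirenberg inequality, $u\in L^r_{\rm loc}$ for all $r<\infty$. Hence $V:=(\nabla u,\Theta)\in L^q_{\rm loc}$. As observed in \cite{Z}, the constraint $u^T\mathcal Eu=1$ and its derivative give $\nabla u=-\Theta\mathcal Eu$ a.e.

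Let $B_{2R}=B_{2R}(x)\subset B$ and $\psi\in C_0^\infty(B_R,\R^m)$. The field $X=\Delta\psi-\nabla\dv\psi$ is divergence free. By \eqref{cons},
\begin{align*}
\int\Theta^{ij}\cdot\Delta\psi&=\int(u^i\nabla u^j-u^j\nabla u^i)\cdot X,\\
\int\nabla u^i\cdot\Delta\psi&=-\sum_j\mathcal E_{jj}\int u^j\,\Theta^{ij}\cdot\nabla\dv\psi.
\end{align*}
By Lemma \ref{dc} and the Calder\'on--Zygmund inequality, both are bounded by
\[
C[u]_{\BMO(B_{2R})}\|V\|_{L^q(B_R)}\|\Delta\psi\|_{L^{q'}}.
\]
The Hahn--Banach theorem and Weyl's lemma then give a harmonic map $H$ from $B_R$ into Euclidean space with
\begin{equation}\label{VH}
\|V-H\|_{L^q(B_R)}\le C[u]_{\BMO(B_{2R})}\|V\|_{L^q(B_R)}.
\end{equation}
Consequently, for $r<R$,
\[
\int_{B_r}|V|^q\le C\big((r/R)^m+\e_0^q\big)\int_{B_R}|V|^q.
\]
For small $\e_0$, the usual iteration \cite{Gi} gives $\int_{B_r}|V|^q\le C_ur^{m-q/4}$, locally uniformly in $x$. So $u\in C^{0,3/4}_{\rm loc}$. Inserting both facts in \eqref{VH}, we get
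\[
\int_{B_r}|V-V_{B_r}|^q\le C(r/R)^{m+q}\int_{B_R}|V-V_{B_R}|^q+C_uR^{m+q/2}.
\]
By iteration and Campanato's theorem, $V$ is H\"older continuous. Schauder estimates for $-\Delta u=\Theta\mathcal E\cdot\nabla u$ now show that $u$ is smooth.\eop

\section{Discontinuous harmonic maps into Lorentzian surfaces}

In this section $B$ is the unit disc in $\mathbb C$, with coordinate $z$. We use a standard removability fact. Let $\Sigma\subset B$ be compact and of zero capacity, so that there are Lipschitz functions $0\le\psi_k\le1$, equal to 1 near $\Sigma$, with $\psi_k\to0$ in $W^{1,2}$. Then a smooth harmonic map on $B\setminus\Sigma$ with relatively compact range and $\nabla u\in L^2$ belongs to $W^{1,2}(B)$ and is weakly harmonic. To see this, multiply test functions by $1-\psi_k$.

The first example is a geometric version of Frehse's $\log\log$ example \cite{Fr}. It uses an incomplete closed null geodesic, as on the Clifton--Pohl torus \cite{O}.

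\pf{Theorem \ref{counter} (i)}
On the circle $x=0$ the geodesic equations reduce to $2\ddot y=\delta\dot y^2$. So $\gamma(t)=(0,-\frac2\delta\log t)$ is a geodesic. Take a dense sequence $z_k\in B$ and numbers $a_k>0$ with $\sum\sqrt{a_k}$ small. Put
\[
G_l=1+\sum_{k\le l}a_k\log\frac3{|z-z_k|},\qquad G=\lim_{l\to\infty} G_l.
\]
Then
\[
|\nabla\log G_l|\le\sum_{k=1}^\infty\frac{a_k}{|z-z_k|\,\big(1+a_k\log(3/|z-z_k|)\big)},
\]
and the $k$-th term has $L^2(B)$ norm at most $\sqrt{2\pi a_k}$. The maps $\gamma\circ G_l$ are harmonic off a finite set, hence weakly harmonic. By dominated convergence they converge in $W^{1,2}$ to $u=\gamma\circ G$, which is therefore weakly harmonic.

On every disc, the Sobolev function $\log G$ is essentially unbounded, so its essential range is an unbounded interval. Thus the essential range of $u$ on every disc is the whole circle $x=0$.\eop

The second example rests on the reversed triangle inequality: a spacelike vector in $\R^2_1$ can be split into two spacelike vectors of smaller total length. The map follows a tree of geodesics which splits in this way infinitely often.

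\pf{Theorem \ref{counter} (ii)}
\emph{Step 1: the metric.} Let $g_0=-dt^2+dx^2$ on $N=\R\times\R/\mathbb Z$, and fix $0<b<a<1$. Choose a smooth function $\phi$ on $[0,1]$, positive on $(0,1)$, with $|\phi'|<1$, with $\phi=ax$ near 0, and with $\phi=b(1-x)$ near 1. The two spacelike loops $x\mapsto(\pm\phi(x),x)$ meet only at the origin and have the same length $\ell$. Parametrize them with constant speed as $\gamma_i:[0,1]\to N$, $i=\pm1$. Their initial and final velocities are
\[
v_i=\frac{\ell\,(ia,1)}{\sqrt{1-a^2}},\qquad w_i=\frac{\ell\,(-ib,1)}{\sqrt{1-b^2}}=\frac{q_0}2\sum_{j=\pm1}\Big(1-ij\frac ba\Big)v_j,
\]
where $q_0=\sqrt{(1-a^2)/(1-b^2)}<1$. Fix $q\in(q_0,1)$. There is $\delta>0$ such that, whenever $|\xi|,|\xi'|\le\delta$, we can write
\begin{equation}\label{split}
w_i+\xi=\sum_jc_j(v_j+\xi'),\qquad c_j>0,\quad c_++c_-\le q.
\end{equation}

Let $*(t,x)=(x,t)$, and extend $\gamma_i$ linearly a little beyond $[0,1]$. Near the segment $[0,1]v_i\subset\R^2_1$ define
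\[
E_i(sv_i+\rho\,{*v_i})=\gamma_i(s)+\rho\,{*\dot\gamma_i(s)}.
\]
Writing $\ddot\gamma_i=k_i\,{*\dot\gamma_i}$, we have $E_i^*g_0=\ell^2((1+k_i\rho)^2ds^2-d\rho^2)$. The function $k_i$ vanishes near $s=0$ and $s=1$. Take thin disjoint tubes about two compact subarcs containing the curved parts of the loops. In these tubes replace $k_i\rho$ by $k_i\rho\chi(\rho)$, where $0\le\chi\le1$, $\chi=0$ near 0, and $\chi=1$ near the edge of the tube.

The resulting metric $g$ is smooth and equals $g_0$ outside a compact set. It is as $C^0$-close to $g_0$ as we wish if the tubes are thin. Its causal curves then satisfy $|dx|\le2|dt|$, so the circles $t=\mathrm{const}$ are Cauchy hypersurfaces.

Each $E_i$ is now a local isometry from a neighborhood $O_i$ of $[0,1]v_i$ into $(N,g)$. Moreover
\begin{equation}\label{ends}
E_i(y)=y\ \text{ near }0,\qquad E_i(y)=\Lambda_i(y-v_i)\ \text{ near }v_i,
\end{equation}
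where $\Lambda_i$ is a Lorentz transformation with $\Lambda_iv_i=w_i$.

\smallskip\noindent\emph{Step 2: a tree of point charges.} Let $I$ run over the finite words in $\pm$. Its length is $|I|$, and its last letter is denoted by $i$, with $i=+$ for the empty word. Define isometries of $\R^2_1$ by
\[
M_\emptyset=\mathrm{id},\qquad M_{I\pm}(y)=\Lambda_i(M_Iy-v_i).
\]
Their linear parts $L_I$ satisfy $|L_I|+|L_I^{-1}|\le C^{|I|+1}$.

Let $T$ be large. We shall choose numbers $T_I$ and vectors $Q_I\in\R^2_1$ such that
\begin{equation}\label{tree}
Q_{I+}+Q_{I-}=Q_I,\qquad |L_IQ_I|\le\frac C{T_I},\qquad \sum_{|I|=k}\frac1{T_I}\le\frac{q^k}T.
\end{equation}
They determine centers and radii by
\[
z_\emptyset=0,\quad R_\emptyset=4,\quad r_I=R_Ie^{-T_I},\quad z_{I\pm}=z_I\pm\tfrac12r_I,\quad R_{I\pm}=r_I.
\]
The discs $D_I=B_{R_I/4}(z_I)$ of one generation have disjoint closures, and $\overline{D_{I\pm}}\subset B_{r_I}(z_I)\subset D_I$. For $|I|=k$ put
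\begin{gather*}
U_k(z)=\sum_{|J|=k}Q_J\log\frac4{|z-z_J|},\\
A_I=\lim_{z\to z_I}\Big(U_k(z)-Q_I\log\frac{R_I}{|z-z_I|}\Big),\qquad A_I'=A_I+T_IQ_I.
\end{gather*}
We write $\varepsilon_k$ for any bound of the form $C^{k+1}\exp(-Tq^{2-k})$, with $C$ independent of $k$ and $T$. Note that $\sum_k2^k\varepsilon_k\to0$ as $T\to\infty$. Together with \eqref{tree} we shall have
\begin{equation}\label{aim}
|M_IA_I|+|M_IA_I'-v_i|\le\varepsilon_k.
\end{equation}

Start with $T_\emptyset=T$ and $Q_\emptyset=v_+/T$, so that $A_\emptyset=0$ and $A'_\emptyset=v_+$. Suppose that generation $k$ has been chosen. For large $T$, \eqref{aim} allows us to apply \eqref{split} with
\[
\xi=\Lambda_i(M_IA_I'-v_i-M_IA_I),\qquad \xi'=-\Lambda_i(M_IA'_I-v_i).
\]
Here $w_i+\xi=T_IL_{I\pm}Q_I$ and $\xi'=-M_{I\pm}A_I'$. Define
\[
T_{Ij}=T_I/c_j,\qquad Q_{Ij}=T_{Ij}^{-1}L_{Ij}^{-1}(v_j+\xi').
\]
Then \eqref{tree} persists, and $M_{Ij}(A'_I+T_{Ij}Q_{Ij})=v_j$. From the definitions,
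\begin{equation}\label{Uk}
U_{k+1}(z)=A_I'+\sum_jQ_{Ij}\log\frac{r_I}{|z-z_{Ij}|}+H_I(z),
\end{equation}
where
\[
H_I(z)=\sum_{|J|=k,\,J\ne I}\ \sum_jQ_{Jj}\log\frac{|z_I-z_J|}{|z-z_{Jj}|}.
\]
Since $|z_{I+}-z_{I-}|=r_I$, this gives $A_{Ij}=A'_I+H_I(z_{Ij})$. Since $|z_I-z_J|\ge(R_I+R_J)/4$, every logarithm in $H_I(z_{Ij})$ is $O(\exp(-Tq^{-k}))$. Now
\[
M_{Ij}A'_{Ij}-v_j=L_{Ij}H_I(z_{Ij}),\qquad M_{Ij}A_{Ij}=L_{Ij}H_I(z_{Ij})+\Lambda_i(M_IA'_I-v_i).
\]
The first quantity is at most $C^{k+1}\exp(-Tq^{-k})$ by \eqref{tree} alone. The second is controlled by two consecutive quantities of the first kind. So the constants do not accumulate, and \eqref{aim} holds in generation $k+1$.

\smallskip\noindent\emph{Step 3: the map.} The set $\Sigma=\bigcap_k\bigcup_{|I|=k}\overline{D_I}$ is a Cantor set. Its complement in $B$ is covered by the sets $X_I=\overline{D_I}\setminus(D_{I+}\cup D_{I-})$. Put
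\[
\|h\|_I=\sup_{X_I}|h|+\|\nabla h\|_{L^2(X_I)}.
\]
We have
\[
U_{l+1}-U_l=\sum_{|J|=l}\sum_jQ_{Jj}\log\frac{|z-z_J|}{|z-z_{Jj}|}.
\]
Outside $D_J$, the supremum of each logarithm and the $L^2$ norm of its gradient are $O(e^{-T_J})$. Hence $U_l$ converges locally uniformly off $\Sigma$ to a harmonic function $U$ with values in $\R^2_1$, and $\|U-U_{k+1}\|_I\le\varepsilon_k$ for $|I|=k$.

Next we estimate the terms of \eqref{Uk} on $X_I$. Let $\hat I$ be the sibling of $I$; terms involving it are omitted when $I=\emptyset$. In $H_I$, the logarithms with $J=\hat I$ have norm $O(1)$, and $|L_IQ_{\hat Ij}|\le C/T_{\hat I}$. The other logarithms have norm $O(\exp(-Tq^{1-k}))$, because $I$ and $J$ have different parents. Also
\[
\Big\|\log\frac{r_I}{|z-z_{Ij}|}+\log^+\frac{|z-z_I|}{r_I}\Big\|_I\le C.
\]
Put $s_I=1-T_I^{-1}\log^+(|z-z_I|/r_I)$. These estimates, with \eqref{aim} and \eqref{Uk}, give
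\begin{equation}\label{close}
\|M_IU-s_Iv_i\|_I\le C\big(T_I^{-1}+T_{\hat I}^{-1}\big)+\varepsilon_k.
\end{equation}

On $X_I$ we have $0\le s_I\le1$. Moreover $s_I=T_I^{-1}\log4$ on $\p D_I$, and $s_I=1$ on $\p D_{I\pm}$. For large $T$, it follows that $M_IU$ maps $X_I$ into $O_i$. It maps the outer circle close to $0$ and the inner circles close to $v_i$. Define
\[
u=E_i\circ M_I\circ U\quad\text{on }X_I.
\]
By \eqref{ends}, the formulas for $I$ and for $Ij$ both reduce to $M_{Ij}U$ near $\p D_{Ij}$. So $u$ is a smooth harmonic map from $B\setminus\Sigma$ into a compact subset of $(N,g)$.

Since $\int_{D_I}|\nabla s_I|^2\le2\pi/T_I$, \eqref{tree} and \eqref{close} give
\[
\int_{B\setminus\Sigma}|\nabla u|^2\le\frac CT\sum_kq^k+C\sum_k2^k\varepsilon_k^2,
\]
which tends to 0 as $T\to\infty$. Let $\psi_k=(2s_I-1)^+$ on $D_I$ for $|I|=k$, and $\psi_k=0$ elsewhere. Then $\psi_k=1$ near $\Sigma$ and $\int|\nabla\psi_k|^2\le Cq^k$. So $\Sigma$ has zero capacity, and $u$ is weakly harmonic in $B$.

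Finally, every neighborhood of a point of $\Sigma$ contains some $X_I$. By \eqref{close}, $u$ follows the whole loop $\gamma_i$ on $X_I$, up to a uniformly small error. Thus $u$ is discontinuous at every point of $\Sigma$.\eop

\begin{rem}\rm
Unlike the first example, the second one is not caused by a geodesic that slows down. Along a nonconstant $g$-geodesic, the function $\Phi=\dot t^2+|g(\dot\gamma,\dot\gamma)|$ is comparable to $|\dot\gamma|^2$. It satisfies $|\dot\Phi|\le C|\dot t|\Phi$, and $\dot\Phi=0$ outside a bounded range of $t$. So $\log\Phi$ changes by a bounded amount on each interval where $t$ is monotone, and it takes the same value at all zeros of $\dot t$. Hence $\sup|\dot\gamma|\le C\inf|\dot\gamma|$ for every geodesic. In particular, admissibility in Theorem \ref{main} cannot be replaced by such a uniform comparison of geodesic speeds.
\end{rem}

\end{document}
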